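\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\KInj}{KInj}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
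\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Transfer Systems and the Spectrum of Incomplete Mackey Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Incomplete Mackey functors, with the box product, form the category in which bi-incomplete Tambara functors are commutative monoids. We classify the thick and the localizing tensor ideals of its derived category, for every finite group, every transfer system, and every Noetherian ring of coefficients. These categories are in general not rigid. Their spectra have one stratum for each conjugacy class of elementary abelian sections that carry a transfer. We determine the topology: removing a transfer contracts the corresponding stratum onto a smaller one.

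We also compute the effect of a compatible system of norms on supports. In contrast with the algebra, the thick ideals of compact incomplete $G$-spectra are shown not to depend on the transfer system.
\end{abstract}

\maketitle

\section{Introduction}

The transfers and norms of equivariant stable homotopy theory need not all be present at once. For a finite group $G$, the possible systems of such operations are recorded by the indexing categories of Blumberg and Hill \cite{BH15,BH18}, or equivalently by transfer systems \cite{BBR,Rubin}. Rings with some transfers and some norms are the bi-incomplete Tambara functors of \cite{BH21}. Chan proved that these are exactly the equivariant commutative monoids in the category of $\cO$-Mackey functors, where $\cO$ indexes the transfers \cite{Chan}. Thus $\cO$-Mackey functors play the part of abelian groups in this kind of commutative algebra. Our goal is to find the space that plays the part of $\operatorname{Spec}\mathbb{Z}$, and to see how it depends on $\cO$.

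By the theorems of Hopkins and Neeman, the spectrum of a Noetherian ring classifies the thick and the localizing subcategories of its derived category. Balmer's spectrum \cite{Bal05} poses the same problem for any tensor triangulated category. For cohomological Mackey functors, or equivalently permutation modules, it was solved over a field by Balmer and Gallauer \cite{BG25}. Their work was extended to Noetherian coefficients in \cite{Gomez,DG}, and G\'omez and Miller have identified the spectrum with the projective spectrum of a bigraded ring \cite{GM}. For Kaledin's derived Mackey functors, which differ from the derived category of Mackey functors, the problem was solved in \cite{PSW,BHS}.

All of these categories are \emph{rigid}: their compact objects are dualizable. The standard theory of supports and stratification is built on this assumption. It fails for incomplete Mackey functors, because the self-duality of an orbit is a statement about transfers. The homological algebra of incomplete Mackey functors has been studied with rational coefficients \cite{BHK,BBHK}, and Lewis showed that projective objects need not be flat \cite{Lewis}. We know of no earlier classification of tensor ideals in this setting.

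Fix an indexing category $\cO$ and a commutative Noetherian ring $k$. Let $\cD(G)$ be the derived category of $\cO$-Mackey functors with values in $k$-modules, and let $\cK(G)$ be the subcategory of perfect complexes. A \emph{geometric point} is a quadruple $(H,L,\fp,\fr)$ as follows. The ideal $\fp$ is a prime of $k$, with residue field $\kappa$. The subgroups $H\trianglelefteq L\leq G$ have a quotient which is trivial, or elementary abelian at the characteristic of $\kappa$. Finally, $\fr$ is a homogeneous prime of $H^*(L/H;\kappa)$ which comes from no proper subgroup of $L/H$. The point is \emph{admissible} if $\cO$ has a transfer from $H$ to $L$.

\begin{introthm}[Theorem \ref{thm:classification} below]\label{intro:1}
The points of $\Spc\cK(G)$ are the conjugacy classes of admissible geometric points. The localizing tensor ideals of $\cD(G)$ are in bijection with the subsets of this space. The thick tensor ideals of $\cK(G)$ are in bijection with its specialization closed subsets.
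\end{introthm}

To use the last statement one needs the topology. Taking $K$-fixed points gives a functor from $\cD(G)$ to the derived category $\DPerm(W_GK)$ of permutation modules for the Weyl group. The spectra of these categories are known, by the work cited above, and do not involve $\cO$. Every geometric point $t$ defines a point of one of them. It also has an \emph{admissible closure} $\hat t$, obtained by enlarging $H$ to the smallest subgroup with a transfer to $L$.

\begin{introthm}[Theorem \ref{thm:topology} below]\label{intro:2}
The map
\[
\coprod_{K\leq G}\Spc\big(\DPerm(W_GK)^c\big)\longrightarrow \Spc\cK(G)
\]
is a topological quotient map. It sends the point defined by $t$ to the conjugacy class of $\hat t$.
\end{introthm}

For example, let $G=C_p$ and $k=\mathbb{F}_p$. If the transfer is present, the spectrum has two closed points and a generic point. If it is absent, the generic point is identified with one of the closed points, which therefore specializes to the other. This new specialization expresses Smith's theorem that a finite $C_p$-complex which is acyclic mod $p$ has acyclic fixed points. Theorem \ref{intro:2} finds all such implications, for all groups and all systems of transfers.

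We next bring in the multiplicative structure. For each indexing category $\cO_m$ compatible with $\cO$, Chan constructs norm functors on $\cO$-Mackey functors. Theorem \ref{thm:norms} computes the support of a derived norm in terms of the Evens norm in group cohomology. His combinatorial criterion for compatibility then has a geometric consequence: the resulting maps of geometric points preserve and reflect admissibility. Finally, we show that this dependence on $\cO$ is absent over the sphere spectrum.

\begin{introthm}[Theorem \ref{thm:spectra} below]\label{intro:3}
For every $\cO$, the functor from $\cO$-incomplete $G$-spectra to genuine $G$-spectra induces a homeomorphism between the Balmer spectra of compact objects, and a bijection between their thick tensor ideals.
\end{introthm}

The genuine spectrum was found as a set by Balmer and Sanders \cite{BS}, and its topology has now been determined for all finite groups by Burklund, Hausmann, Levy, and Meier \cite{BHLM}. So Theorem \ref{intro:3} gives an explicit classification for every $\cO$.

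Two facts replace rigidity in the proofs of Theorems \ref{intro:1} and \ref{intro:2}. The first is that the morphisms killed by all fixed point functors form a nilpotent ideal, with a uniform bound valid for unbounded complexes. The second is that each layer of the isotropy filtration is rigid, even though the whole category is not. Several of our tools have precedents. The d\'evissage by fixed point functors comes from Th\'evenaz and Webb \cite{TW}, and the passage from nilpotence to descent comes from \cite{Mathew,BCHS}. Isotropy separation is used as in \cite{BS,BHS}. The maps that separate points are versions of the forerunners of \cite{Miller,GM}, built from admissible transfers only. Quotient maps between the spectra of rigid categories were studied by Sanders \cite{Sanders}.

Section \ref{sec:background} sets up the categories and states the results we quote. Section \ref{sec:supports} proves the nilpotence theorem and compares the geometric points with one another. Theorems \ref{intro:1} and \ref{intro:2} are proved in Sections \ref{sec:ideals} and \ref{sec:topology}. Norms are treated in Section \ref{sec:norms} and spectra in Section \ref{sec:spectra}. Two computational lemmas are postponed to Section \ref{sec:technical}.

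\section{Incomplete Mackey Functors and Permutation Modules}\label{sec:background}

We begin with the derived category of incomplete Mackey functors. We then recall what is known about the rigid categories with which it will be compared.

An \emph{indexing category} $\cO$ is a wide, pullback stable, finite coproduct complete subcategory of finite $G$-sets. For $H\leq L$ we write $H\to L$ if the projection $G/H\to G/L$ lies in $\cO$. This is the transfer system of $\cO$. It is a partial order, it is invariant under conjugation, and $H\to L$ implies $H\cap B\to L\cap B$ for every subgroup $B$. A map $u$ of finite $G$-sets lies in $\cO$ if and only if $G_z\to G_{u(z)}$ for all $z$. The same condition defines the restricted indexing category $i_L^*\cO$. See \cite[Sections 2 and 4]{Chan} for these facts.

The subgroups $H$ with $H\to L$ are closed under intersection. So each $H\leq L$ is contained in a smallest subgroup $\hat H$ with $\hat H\to L$.

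\begin{lem}\label{lem:closure}
Let $u\colon Z\to X$ lie in $i_L^*\cO$ and let $H\leq L$. If $z\in Z^H$ and $u(z)\in X^{\hat H}$, then $z\in Z^{\hat H}$.
\end{lem}
\begin{proof}
Intersecting $L_z\to L_{u(z)}$ with $\hat H$ gives $L_z\cap\hat H\to\hat H$, and so $L_z\cap \hat H\to L$. Since $L_z\cap\hat H$ contains $H$, it equals $\hat H$.
\end{proof}

\begin{defn}
For $L\leq G$, let $\cA^L$ be the $k$-linear category with an object $A_X$ for each finite $L$-set $X$. To form $\Hom(A_X,A_Y)$, take the monoid of isomorphism classes of spans
\[
X\xleftarrow{u}Z\xrightarrow{r}Y,\qquad u\in i_L^*\cO,
\]
group complete it, and tensor with $k$. An \emph{$\cO$-Mackey functor} for $L$ is a contravariant $k$-linear functor from $\cA^L$ to $k$-modules. We write $\cD(L)$ for the derived category of these functors and $\cK(L)$ for its subcategory of compact objects.
\end{defn}

We identify $A_X$ with the functor it represents. The rule $A_X\otimes A_Y=A_{X\times Y}$ extends to the derived box product on $\cD(L)$, with unit $\unit=A_{L/L}$. We regard $\cD(L)$ as the stable $\infty$-category obtained by ind-completing the bounded complexes in $\cA^L$. Additive functors and natural transformations on $\cA^L$ then extend to colimit preserving ones on $\cD(L)$, and so do symmetric monoidal structures on them.

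In this way we obtain conjugation functors, a symmetric monoidal restriction functor $\Res^G_L$, and its left adjoint $\Ind_L^G$, given by $A_Y\mapsto A_{G\times_LY}$. They satisfy the double coset formula and the projection formula $\Ind(Y\otimes\Res X)\cong \Ind(Y)\otimes X$, since these hold for finite sets. A pointed $L$-CW complex $Y$ has a reduced cellular chain complex $C(Y)\in\cD(L)$.

\begin{example}
Let $G=C_2$ and let $\cO$ have no nontrivial transfers. The restriction map $X(G/G)\to X(G/e)$ is a monoidal natural transformation, so it is an equivalence when $X$ is dualizable. As $A_{G/e}(G/G)=0$, the compact object $A_{G/e}$ is not dualizable for $k\neq0$. Nor is induction right adjoint to restriction.
\end{example}

For a class $\cX$ of objects, $\Loc(\cX)$ and $\Loc_\otimes(\cX)$ denote the localizing subcategory and the localizing tensor ideal that it generates. We use two theorems of Neeman \cite{Neeman} about a set $\cX$ of compact objects in a compactly generated category. The compact objects of $\Loc(\cX)$ form the thick subcategory generated by $\cX$. The quotient by $\Loc(\cX)$ is compactly generated, and if $T$ is compact in the quotient then $T\oplus T[1]$ is the image of a compact object.

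Now let $\cS$ be rigidly-compactly generated with $\Spc(\cS^c)$ Noetherian. Each point $x$ has a Balmer--Favi idempotent $g_x$, and $\supp X=\{x: g_x\otimes X\neq0\}$ \cite{BF}. The category is \emph{stratified} if $Y\in\Loc_\otimes(\cX)$ holds exactly when $\supp Y\subset\bigcup_{X\in\cX}\supp X$. In that case $\supp(X\otimes Y)=\supp X\cap\supp Y$. Moreover, the objects supported in a specialization closed set $Z$ form an ideal generated by compact objects. Its right orthogonal consists of the objects supported off $Z$, and is stratified by the complement of $Z$. See \cite{BHS}.

A functor between rigidly-compactly generated categories is \emph{geometric} if it is exact, symmetric monoidal, and preserves coproducts. Its right adjoint then preserves coproducts and satisfies the projection formula \cite{BDS}. If $F$ is a geometric functor between stratified categories, then
\begin{equation}\label{eq:basechange}
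\supp FX=\Spc(F)^{-1}(\supp X).
\end{equation}
Indeed, $Fg_x$ has support $\Spc(F)^{-1}(x)$ by \cite{BF}, and either $g_x\otimes X=0$ or $g_x\in\Loc_\otimes(X)$.

For a finite group $Q$, let $\DPerm(Q)$ be the derived category of contravariant $k$-linear functors on finitely generated permutation $kQ$-modules. For a field $\kappa$, let $\KInj(\kappa Q)$ be the ind-completion of the bounded derived category of finite dimensional $\kappa Q$-modules. A homogeneous prime of $H^*(Q;\kappa)$ is \emph{interior} if it does not contain the kernel of restriction to any proper subgroup.

\begin{thm}\label{thm:known}
Let $Q$ be a finite group.
\begin{enumerate}
\item \textup{(\cite{BCR,BIK})} The category $\KInj(\kappa Q)$ is stratified by the homogeneous spectrum of $H^*(Q;\kappa)$. The cone of a homogeneous class $\zeta$ is supported on the primes containing $\zeta$. The module $\kappa[Q/Q']$ is supported on the primes containing the kernel of restriction to $Q'$.
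\item \textup{(\cite{BG25,Gomez})} The category $\DPerm(Q)$ is stratified, and its spectrum is Noetherian.
\item \textup{(\cite{BG25,Gomez,Quillen})} Every point of this spectrum is the image of an interior prime under one of the geometric functors
\[
\DPerm(Q)\to\KInj(\kappa[P'/P]),\qquad k[X]\mapsto\kappa[X^P].
\]
Here $\kappa$ is a residue field of $k$, of characteristic $p$, and $P\trianglelefteq P'$ are $p$-subgroups of $Q$ with elementary abelian quotient. Both are trivial if $p=0$. The functor sends a matrix to the submatrix indexed by the $P$-fixed points.
\end{enumerate}
\end{thm}

\section{Fixed Points and Supports}\label{sec:supports}

In this section we compare $\cD(G)$ with categories of permutation modules and use the comparison to define supports. We then determine which geometric points with a given top group define the same support.

For $K\leq G$, the assignment $A_X\mapsto k[X^K]$ is a symmetric monoidal functor from $\cA^G$ to permutation modules for $W_GK$. It sends a span $(u,r)$ to the map
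\[
x\longmapsto\sum_{z\in Z^K,\ u(z)=x}r(z).
\]
Let $\Psi^K\colon\cD(G)\to\DPerm(W_GK)$ be its extension. The right adjoint $U_K$ is precomposition, which is exact and so can be applied degreewise. We collect these functors into
\[
\Psi\colon\cD(G)\to\cS(G)=\prod_{K\leq G}\DPerm(W_GK),
\]
and put $\fX=\Spc(\cS(G)^c)$.

\begin{proposition}\label{prop:ghost}
There is an integer $c$, depending only on $G$, such that any composite of $c$ morphisms of $\cD(G)$, each annihilated by $\Psi$, is zero.
\end{proposition}
\begin{proof}
Say that $T$ has \emph{level at most $a$} if every composite of $a$ such morphisms induces zero on $\Hom(-,T)$. By adjunction each $U_K(J)$ has level at most $1$. Levels are invariant under shifts. If the outer terms of a triangle have levels at most $a$ and $b$, the middle term has level at most $a+b$. It suffices to bound the level of all objects, for we can then take $T$ to be the target of the composite.

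List representatives $K_1,\dots,K_s$ of the conjugacy classes of subgroups so that their orders are nondecreasing. Suppose that a Mackey functor $M$ vanishes on $G/K_i$ for $i<j$. Put $K=K_j$ and $W=W_GK$, and define
\[
M(X)\to M'(X)=\Hom_{kW}\big(k[X^K],M(G/K)\big),\qquad m\mapsto(x\mapsto x^*m),
\]
where $x\in X^K$ is regarded as a map $G/K\to X$. This is a map of Mackey functors. To see this, note that $x^*$ applied to a transfer along $u\colon Z\to X$ is a sum over the orbits of the pullback of $u$ along $x$. The orbits isomorphic to $G/K$ correspond to the points of $Z^K$ over $x$, and $M$ vanishes on the others.

The functor $M'$ is in the image of $U_K$. It vanishes on $G/K_i$ for $i<j$, and $M\to M'$ is an isomorphism at $G/K$. The construction is natural, so we may apply it to a complex $M$ that vanishes degreewise on $G/K_i$ for $i<j$. The kernel and cokernel of $M\to M'$ then vanish degreewise for $i\leq j$. If all complexes of the latter kind have level at most $a$, then $M$ has level at most $2a+1$. Downward induction on $j$ shows that $c=2^s-1$ works.
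\end{proof}

\begin{defn}
A \emph{geometric point} is a quadruple $t=(H,L,\fp,\fr)$. Here $H\trianglelefteq L\leq G$, and $\fp$ is a prime of $k$ whose residue field $\kappa$ has characteristic $p$. The group $E=L/H$ is an elementary abelian $p$-group, which may be trivial and must be trivial if $p=0$. Lastly, $\fr$ is an interior prime of $H^*(E;\kappa)$. We call $L$ the \emph{top} of $t$, and we call $t$ \emph{admissible} if $H\to L$.

Let $F_t\colon\cD(G)\to\KInj(\kappa E)$ be the extension of $A_X\mapsto\kappa[X^H]$. For $X\in\cD(G)$, put
\[
\Supp X=\{t:\fr\in\supp F_tX\}.
\]
\end{defn}

The set $\Supp X$ is invariant under conjugation by $G$. We have $\Supp(X\otimes Y)=\Supp X\cap\Supp Y$, and the objects supported in a given set form a localizing ideal. Since $F_t$ factors through $\Res^G_L$, the set $\Supp\Res^G_KX$ consists of the points of $\Supp X$ whose top lies in $K$.

Say that $t$ and a point $x\in\fX$ are \emph{matched} if, for every $X\in\cD(G)$, we have $t\in\Supp X$ exactly when $x\in\supp\Psi X$.

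\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A point with top $L$ lies in $\Supp A_X$ if and only if $X^L\neq\emptyset$.
\item For $Y\in\cD(K)$ we have $\Supp\Ind_K^GY=G\cdot\Supp Y$.
\item Every geometric point is matched with a point of $\fX$, and every point of $\fX$ is matched with a geometric point.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), an interior prime lies in the support of $\kappa[E/E']$ only if $E'=E$. For (2), restrict to the top $L$ of a given point and use the double coset formula. By (1), the summands induced from proper subgroups of $L$ contribute nothing.

For (3), the functor $F_t$ is $\Psi^H$ followed by a geometric functor, so \eqref{eq:basechange} gives the first claim. Conversely, take a point of the spectrum of $\DPerm(W_GK)$ and apply Theorem \ref{thm:known}(3), with $P=H/K$ and $P'=L/K$. The composite of the resulting functor with $\Psi^K$ is $F_t$. This is because $H/K$ is a $p$-group, so that $|Z^K|\equiv|Z^H|$ modulo $p$ for every finite $H$-set $Z$. Now use \eqref{eq:basechange} again.
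\end{proof}

For $t=(H,L,\fp,\fr)$, let $\hat\fr$ be the preimage of $\fr$ under the inflation map $H^*(L/\hat H;\kappa)\to H^*(L/H;\kappa)$. It is interior, because inflation takes a permutation module without fixed basis elements to another such module. So $\hat t=(\hat H,L,\fp,\hat\fr)$ is an admissible geometric point.

\begin{proposition}\label{prop:contract}
For every $X\in\cD(G)$, we have $t\in\Supp X$ if and only if $\hat t\in\Supp X$.
\end{proposition}
\begin{proof}
We may assume $G=L$. By Lemma \ref{lem:closure}, the inclusions $\kappa[Y^{\hat H}]\subset\kappa[Y^H]$ are natural for the morphisms of $\cA^L$. They extend to a natural transformation $\operatorname{Inf}F_{\hat t}\Rightarrow F_t$ on $\cD(L)$. Its cone at $A_Y$ is a permutation module on a set without $L$-fixed points, so is not supported at $\fr$. The $A_Y$ generate $\cD(L)$, so the cone is never supported at $\fr$. Hence $\fr\in\supp F_tX$ if and only if $\fr\in\supp\operatorname{Inf}F_{\hat t}X$. By \eqref{eq:basechange}, this means that $\hat\fr\in\supp F_{\hat t}X$.
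\end{proof}

Thus a missing transfer identifies points. Conversely, a transfer that is present can be used to separate them. The following lemma is proved in Section \ref{sec:technical}.

\begin{lem}\label{lem:theta}
Suppose that $H\trianglelefteq L$, that $H\to L$, and that $L/H$ is a nontrivial abelian group. For every $\zeta\in H^i(L/H;k)$ there is an object $X_\zeta\in\cK(L)$ with the following properties.
\begin{enumerate}
\item A point $(H,L,\fp,\fr)$ lies in $\Supp X_\zeta$ if and only if the image of $\zeta$ lies in $\fr$.
\item Every point $(H',L,\fp,\fr)$ with $H'\not\leq H$ lies in $\Supp X_\zeta$.
\end{enumerate}
\end{lem}

\begin{proposition}\label{prop:separate}
If $t\neq t'$ are admissible points with the same top $L$, then some object of $\cK(L)$ is supported at exactly one of them.
\end{proposition}
\begin{proof}
Write $t=(H,L,\fp,\fr)$ and $t'=(H',L,\fp',\fr')$. If $\fp\neq\fp'$, use the cone of an element of $k$ lying in just one of them. If $H\neq H'$, we may assume $H'\not\leq H$. Then $H\neq L$, and we use the object $X_1$ of Lemma \ref{lem:theta}.

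Suppose finally that only $\fr$ and $\fr'$ differ, so that $E=L/H$ is nontrivial. Let $c_1,\dots,c_n\in H^2(E;\mathbb{Z})$ be the Chern classes of a basis of the character group. Every homogeneous element of $H^*(E;\kappa)$ has a power in $\kappa[c_1,\dots,c_n]$. So some homogeneous polynomial in the $c_j$ lies in exactly one of $\fr$ and $\fr'$. After clearing denominators it is the image of a class $\zeta\in H^*(E;k)$, and we use $X_\zeta$.
\end{proof}

\section{The Classification of Tensor Ideals}\label{sec:ideals}

The functors $U_K$ need not satisfy a projection formula, so we cannot descend along $\Psi$ directly. We first cut $\cD(G)$ into layers that are rigid, and descend one layer at a time.

Let $\mathcal{P}_L$ be the family of proper subgroups of $L$, and put $\varepsilon_L=C(\widetilde E\mathcal{P}_L)$. There is a triangle
\begin{equation}\label{eq:isotropy}
C(E\mathcal{P}_{L+})\to\unit\to\varepsilon_L
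\end{equation}
in $\cD(L)$. Its first term lies in the localizing subcategory generated by the $A_{L/K}$ with $K<L$, and this subcategory is an ideal. Its last term restricts to zero on every proper subgroup. It follows that $\varepsilon_L\otimes-$ is the Bousfield localization away from this ideal. The local objects form the category $\cM(L)$ of complexes that restrict to zero on all proper subgroups.

The category $\cM(L)$ is symmetric monoidal and is generated by its unit $\varepsilon_L$, which is compact there. So it is rigidly-compactly generated, and all of its localizing subcategories are ideals. Define
\[
\Phi^L\colon\cD(G)\to\cM(L),\qquad \Phi^LX=\varepsilon_L\otimes\Res^G_LX.
\]
By Lemma \ref{lem:basic}(1), $\Supp\Phi^LX$ consists of the points of $\Supp X$ with top $L$.

\begin{lem}\label{lem:layers}
We have $Y\in\Loc_\otimes(\cX)$ in $\cD(G)$ if and only if $\Phi^LY\in\Loc(\Phi^L\cX)$ for all $L\leq G$.
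\end{lem}
\begin{proof}
The condition is necessary because $\Phi^L$ is monoidal and preserves colimits. Conversely, we have $\Ind_L^G\Phi^LX\cong\Ind_L^G(\varepsilon_L)\otimes X$ by the projection formula. So the condition implies that $\Ind_L^G(\varepsilon_L)\otimes Y\in\Loc_\otimes(\cX)$ for all $L$. Apply $\Ind_L^G$ to \eqref{eq:isotropy} and induct on $|L|$. This shows that every $A_{G/L}$, and in particular $\unit$, lies in the localizing subcategory generated by the objects $\Ind_K^G(\varepsilon_K)$. Tensoring with $Y$ finishes the proof.
\end{proof}

Let $\fS_L$ be the set of admissible geometric points with top $L$.

\begin{proposition}\label{prop:layer}
The rule $t\mapsto\{X:t\notin\Supp X\}$ is a bijection $\fS_L\to\Spc(\cM(L)^c)$, and this space is Noetherian. The category $\cM(L)$ is stratified, and the support of an object $X$ is $\Supp X\cap\fS_L$.
\end{proposition}
\begin{proof}
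The category $\cS=\Psi(\varepsilon_L)\otimes\cS(L)$ is the localization of $\cS(L)$ away from the ideal generated by the compact objects $\Psi A_{L/K}$ with $K<L$. So it is stratified, with Noetherian spectrum. The functor $\Psi$ restricts to a geometric functor $f^*\colon\cM(L)\to\cS$, with right adjoint $f_*$.

If $f^*h=0$ for a morphism $h$, then $h^{\otimes c}=0$. Indeed, $h^{\otimes c}$ is a composite of $c$ morphisms that $\Psi$ annihilates, so Proposition \ref{prop:ghost} applies. Take $h$ to be the map from the fiber of $\unit\to f_*\unit$ to $\unit$. Then $f^*h=0$, because $f^*\unit\to f^*f_*\unit$ is split injective. Hence $\unit$ is a retract of $\cone(h^{\otimes c})$, which lies in the thick ideal generated by $f_*\unit$. Therefore $Y\in\Loc_\otimes(Y\otimes f_*\unit)$ for every $Y\in\cM(L)$.

We claim that
\begin{equation}\label{eq:building}
\Supp Y\subset\bigcup_{X\in\cX}\Supp X\quad\Longrightarrow\quad Y\in\Loc(\cX).
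\end{equation}
By Lemma \ref{lem:basic}(3) and the stratification of $\cS$, the hypothesis puts $f^*Y$ in the localizing subcategory generated by the objects $f^*X\otimes J$, with $X\in\cX$ and $J\in\cS$. Apply $f_*$ and the projection formula. We find that $Y\otimes f_*\unit$ lies in the localizing subcategory generated by the objects $X\otimes f_*J$, and hence in $\Loc(\cX)$. This proves \eqref{eq:building}. In particular, an object with empty support is zero.

A functor on a rigid category that detects tensor nilpotence of morphisms is surjective on spectra \cite[Theorem 1.3]{Bal18}. So $\Spc(\cS^c)\to\Spc(\cM(L)^c)$ is surjective, and the target is Noetherian. Each point of the source is matched with a geometric point with top $L$, which we may take to be admissible by Proposition \ref{prop:contract}. Thus $\fS_L\to\Spc(\cM(L)^c)$ is surjective. It is injective by Proposition \ref{prop:separate}.

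For $t\in\fS_L$, the support of $f^*g_t$ is the fiber over $t$. Hence $\Supp g_t\cap\fS_L=\{t\}$. So $g_t\otimes X\neq0$ exactly when $t\in\Supp X$, which identifies the supports. Stratification now follows from \eqref{eq:building} and Proposition \ref{prop:contract}.
\end{proof}

Let $\fS$ be the set of conjugacy classes of admissible geometric points. For $X\in\cD(G)$, let $\supp X\subset\fS$ be the set of classes contained in $\Supp X$.

\begin{thm}\label{thm:classification}
Let $\cO$ be any indexing category and $k$ any commutative Noetherian ring.
\begin{enumerate}
\item Support is a bijection from the localizing tensor ideals of $\cD(G)$ to the subsets of $\fS$.
\item The rule $t\mapsto\{X:t\notin\supp X\}$ is a bijection $\fS\to\Spc\cK(G)$, and this space is Noetherian.
\item Support is a bijection from the thick tensor ideals of $\cK(G)$ to the specialization closed subsets of $\fS$.
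\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:layers} and Proposition \ref{prop:layer}, we have $Y\in\Loc_\otimes(\cX)$ if and only if $\supp Y\subset\bigcup_{X\in\cX}\supp X$. For $t\in\fS_L$, Lemma \ref{lem:basic}(2) shows that $\supp\Ind_L^Gg_t$ is the class of $t$ alone. This proves (1).

By Neeman's theorem, the same criterion describes membership in the thick ideal generated by a class of compact objects. Since $\supp(X\otimes X)=\supp X$, every thick ideal is radical. Radical ideals of any essentially small tensor triangulated category correspond to the Thomason subsets of its spectrum \cite[Theorem 4.10]{Bal05}. So (3) will follow from (2).

Suppose that admissible points $t$ and $t'$ define the same prime. Testing on the objects $A_{G/K}$ shows that their tops are conjugate, so we may assume that both lie in $\fS_L$. By Neeman's theorem there is $Y\in\cK(L)$ such that the support of $\varepsilon_L\otimes Y$ is the closure of $t$ in $\fS_L$. The object $\Ind_L^GY$ is supported at $t$, and hence at $t'$. So some $N_G(L)$-conjugate of $t'$ is a specialization of $t$. By symmetry, some conjugate of $t$ is a specialization of $t'$. When a finite group acts on a poset, distinct elements of an orbit are incomparable. Hence $t$ and $t'$ are conjugate.

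Now let $\mathcal{Q}$ be any prime of $\cK(G)$. For $Y\notin\mathcal{Q}$ and $X\in\mathcal{Q}$, consider the constructible set
\[
\supp\Psi Y\smallsetminus\supp\Psi X\subset\fX.
\]
It is nonempty, since otherwise $Y$ would lie in the thick ideal generated by $X$. These sets are closed under finite intersections, as one sees by tensoring the objects $Y$ and adding the objects $X$. The constructible topology is compact, so they have a common point $x$. The image of $x$ in $\Spc\cK(G)$ is $\mathcal{Q}$. Thus $\fX\to\Spc\cK(G)$ is surjective, and its target is Noetherian. Lemma \ref{lem:basic}(3) and Proposition \ref{prop:contract} show that $\mathcal{Q}$ comes from $\fS$.
\end{proof}

\section{The Topology of the Spectrum}\label{sec:topology}

From now on we identify $\fS$ with $\Spc\cK(G)$. Let $\varphi\colon\fX\to\fS$ be the map induced by $\Psi$. It is surjective, it sends a point matched with $t$ to the class of $\hat t$, and
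\begin{equation}\label{eq:pullback}
\supp\Psi X=\varphi^{-1}(\supp X)\qquad\text{for all }X\in\cD(G).
\end{equation}
To show that $\varphi$ is a quotient map we must produce compact objects with prescribed supports. We will construct them as large objects and then detect their compactness with $\Psi$.

In a category that is not rigid, a finite localization need not be given by tensoring with an idempotent. The next lemma supplies enough localizations that are. Let $Z\subset\fS_L$ be specialization closed and invariant under $N_G(L)$. Write $Z^\sharp\subset\fS$ for the image of $Z$ together with all points whose top contains no conjugate of $L$.

\begin{lem}\label{lem:idempotent}
The ideal of objects supported in $Z^\sharp$ is generated by compact objects, so $Z^\sharp$ is specialization closed. There is a triangle $e\to\unit\to\ell$ with $\supp e=Z^\sharp$ and $\supp\ell=\fS\smallsetminus Z^\sharp$, and $\ell\otimes-$ is the Bousfield localization away from this ideal.
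\end{lem}
\begin{proof}
Consider the objects $A_{G/K}$, where $K$ contains no conjugate of $L$. Consider also the objects $\Ind_L^GY$, where $Y\in\cK(L)$ and $\varepsilon_L\otimes Y$ is supported in $Z$. Together they generate a localizing subcategory $\mathcal{L}$, which is an ideal by the projection formula. Its support is $Z^\sharp$, by Lemma \ref{lem:basic}. By Theorem \ref{thm:classification}, it contains every object supported in $Z^\sharp$.

An object $T$ is right orthogonal to the generators of the first kind exactly when it restricts to zero on all the subgroups $K$. Equivalently, it has no support at points with such tops. In that case $\Res^G_LT\in\cM(L)$, and
\[
\Hom(\Ind_L^GY,T)=\Hom_{\cM(L)}(\varepsilon_L\otimes Y,\Phi^LT).
\]
By Proposition \ref{prop:layer}, these groups vanish for all $Y$ exactly when $\Phi^LT$ is supported off $Z$. So $\mathcal{L}^\perp$ consists of the objects supported off $Z^\sharp$, and it too is an ideal. Let $e\to\unit\to\ell$ be the localization triangle of the unit. Its tensor product with any $X$ is then the localization triangle of $X$.
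\end{proof}

By \eqref{eq:pullback}, the category $\Psi(\ell)\otimes\cS(G)$ is the finite localization of $\cS(G)$ away from $\varphi^{-1}(Z^\sharp)$. The functor $\Psi$ restricts to a functor
\[
\ell\otimes\cD(G)\to\Psi(\ell)\otimes\cS(G)
\]
between compactly generated categories, and this functor preserves colimits and compact objects.

\begin{lem}\label{lem:compact}
An object $T$ is compact in $\ell\otimes\cD(G)$ if $\Psi T$ is compact in $\Psi(\ell)\otimes\cS(G)$.
\end{lem}
\begin{proof}
Write $T$ as a filtered colimit of compact objects $C_\alpha$ of $\ell\otimes\cD(G)$. The identity of $\Psi T$ factors through some $\Psi C_\alpha$. Let $T_1$ be the cone of $C_\alpha\to T$. Then $\Psi$ annihilates $T\to T_1$, and $\Psi T_1$ is again compact. Repeating the construction gives maps $T\to T_1\to\dots\to T_c$, each with compact fiber. The composite has compact fiber, and it is zero by Proposition \ref{prop:ghost}. So $T$ is a retract of a compact object.
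\end{proof}

\begin{thm}\label{thm:topology}
The map $\varphi\colon\fX\to\fS$ is a topological quotient map.
\end{thm}
\begin{proof}
We use some standard facts about spectral spaces. Images and preimages of proconstructible sets under spectral maps are proconstructible. A proconstructible set is itself a spectral space, and it is closed if it is closed under specialization. Every point of a spectral space has a maximal generization. Finally, in a Noetherian spectral space, a closed set that is closed under generization is open, since it contains each irreducible component that it meets.

Let $B\subset\fS$ have closed preimage. Then $B$ is proconstructible, so it suffices to show that it is closed under specialization. Suppose that some $y_0\notin B$ is a specialization of a point of $B$.

We first reduce to an immediate specialization. Among the points $x\in B$ with $y_0\in\overline{\{x\}}$, choose one with minimal closure. Let $C$ be the set of generizations of $y_0$ in $\overline{\{x\}}$, so that $C\cap B=\{x\}$. The fiber $\varphi^{-1}(x)$ is closed in $\varphi^{-1}(C)$, because $\varphi^{-1}(B)$ is closed. It is also closed under generization in $\varphi^{-1}(C)$, so it is open there. Therefore $C\smallsetminus\{x\}$ is proconstructible, and it contains a point $y$ with no proper generization in it. Then $y\notin B$, and the only generizations of $y$ in $\overline{\{x\}}$ are $x$ and $y$.

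Let $L$ be the top of a representative of $y$, and let $\Omega\subset\fS_L$ be the finite set of representatives of $y$. Let $Z_0\subset\fS_L$ be the set of points that do not specialize to any point of $\Omega$, and put $Z_1=Z_0\cup\Omega$. Both sets are invariant. Both are specialization closed, the second because distinct points of $\Omega$ are incomparable. Lemma \ref{lem:idempotent} gives triangles $e_j\to\unit\to\ell_j$ for $j=0,1$. We have $Z_1^\sharp\smallsetminus Z_0^\sharp=\{y\}$. As $x$ specializes to $y$, it does not lie in $Z_0^\sharp$, and hence does not lie in $Z_1^\sharp$.

Choose $X\in\cK(G)$ with support $\overline{\{x\}}$. The object $\Psi(\ell_0\otimes X)$ is compact in $\Psi(\ell_0)\otimes\cS(G)$, and its support is
\[
S=\varphi^{-1}\big(\overline{\{x\}}\smallsetminus Z_0^\sharp\big).
\]
The fiber $\varphi^{-1}(y)=S\cap\varphi^{-1}(Z_1^\sharp)$ is proconstructible and specialization closed in $S$, so it is closed. A generization in $S$ of a point of this fiber lies over $x$ or $y$. It cannot lie over $x$, since $\varphi^{-1}(B)$ is closed and $y\notin B$. So $\varphi^{-1}(y)$ is also open in $S$.

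In a rigid idempotent complete category, a decomposition of the support of an object into disjoint closed sets comes from a direct sum decomposition \cite[Theorem 2.11]{Bal07}. So $\Psi(\ell_0\otimes X)$ is the sum of a compact object supported on $\varphi^{-1}(y)$ and a compact object supported on $S\smallsetminus\varphi^{-1}(y)$. By \eqref{eq:pullback}, the second summand is $\Psi(\ell_1\otimes\ell_0\otimes X)$. Lemma \ref{lem:compact} now shows that $T=\ell_1\otimes\ell_0\otimes X$ is compact in $\ell_0\otimes\cD(G)$.

By Neeman's theorem there is $X'\in\cK(G)$ with $\ell_0\otimes X'\cong T\oplus T[1]$. Then
\[
\supp X'\smallsetminus Z_0^\sharp=\overline{\{x\}}\smallsetminus Z_1^\sharp.
\]
So the closed set $\supp X'$ contains $x$ but not its specialization $y$. This is a contradiction.
\end{proof}

We can now say exactly how much of the transfer system the spectrum sees.

\begin{cor}
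Let $\cO\subset\cO'$ be indexing categories. Adjoining the new transfers induces a quotient map from the spectrum for $\cO'$ to the spectrum for $\cO$. It is a homeomorphism if and only if $\cO$ and $\cO'$ have the same transfers $H\to L$ among the sections $H\trianglelefteq L$ that are elementary abelian at a prime not invertible in $k$.
\end{cor}
\begin{proof}
The functor that adjoins transfers commutes with $\Psi$, so the first claim follows from Theorem \ref{thm:topology}. The map sends an $\cO'$-admissible point $t$ to its $\cO$-admissible closure $\hat t$. If $\hat t\neq t$, these are nonconjugate $\cO'$-admissible points with the same image. So the map is injective exactly when every $\cO'$-admissible point is $\cO$-admissible. A nontrivial elementary abelian $p$-section occurs in a geometric point exactly when $p$ is not invertible in $k$.
\end{proof}

\begin{example}
Let $G=C_{p^n}$ and $k=\mathbb{F}_p$. The geometric points are $m_0,\dots,m_n$, where $m_i$ has $H=L=C_{p^i}$, and $q_1,\dots,q_n$, where $q_i$ has $H=C_{p^{i-1}}$ and $L=C_{p^i}$. For permutation modules, the specializations are $m_{i-1}\leftsquigarrow q_i\rightsquigarrow m_i$ \cite{BG25}. This configuration survives in $\fS$ when $C_{p^{i-1}}\to C_{p^i}$. Otherwise $q_i$ is identified with $m_i$, and we get $m_i\rightsquigarrow m_{i-1}$. These relations generate the specialization order. With all transfers the spectrum is a zigzag of dimension $1$. With no transfers it is a chain of dimension $n$.
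\end{example}

\begin{example}
Let $G=C_2\times C_2$, let $k$ be a field of characteristic $2$, and let $\cO$ be generated by $e\to G$. The three points with top $G$ and $|H|=2$ are all identified with the point having $H=L=G$. The stratum with $H=e$ and $L=G$ is a projective line with its three $\mathbb{F}_2$-rational points removed, and none of its points are identified.
\end{example}

\section{Norms and Compatible Pairs}\label{sec:norms}

In this section $k=\mathbb{Z}$, and $(\cO_m,\cO)$ is a compatible pair of indexing categories. We compute the supports of the derived norm functors.

Let $G/K$ be $\cO_m$-admissible. By \cite[Corollary 4.11]{Chan}, coinduction $\Map_K(G,-)$ preserves the maps allowed as transfers, so it acts on spans. This is the construction underlying the norms of \cite[Section 6]{Chan}. Its action on each monoid of spans is polynomial of degree at most $[G:K]$, because a function in $\Map_K(G,Z_1\amalg\dots\amalg Z_n)$ meets at most $[G:K]$ of the summands. A polynomial map from a commutative monoid to an abelian group extends uniquely to the group completion \cite{Tambara}. We obtain a nonadditive functor
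\[
N_K^G\colon\cA^K\to\cA^G,\qquad A_Y\mapsto A_{\Map_K(G,Y)}.
\]
Let $X$ be a bounded complex in $\cA^K$, concentrated in nonnegative degrees. Following Dold and Puppe \cite{DP}, apply $N_K^G$ levelwise to the corresponding simplicial object and normalize. The result is the \emph{derived norm} $N_K^GX\in\cK(G)$.

The input from group cohomology is the next lemma, proved in Section \ref{sec:technical}. For $E'\leq E$, write $X^{\otimes E/E'}$ for the tensor induction of a complex of $\kappa E'$-modules.

\begin{lem}\label{lem:evens}
Let $E'\leq E$ be elementary abelian $p$-groups, let $\kappa=\mathbb{F}_p$, and let $\fr$ be an interior prime of $H^*(E;\kappa)$. There is an interior prime $\nu(\fr)$ of $H^*(E';\kappa)$ which contains a class of even degree exactly when $\fr$ contains its Evens norm. For every bounded complex $X$ of finite dimensional $\kappa E'$-modules, $\fr\in\supp X^{\otimes E/E'}$ if and only if $\nu(\fr)\in\supp X$.
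\end{lem}

Let $t=(H,L,\fp,\fr)$ be a geometric point and let $B\leq L$. Identify $B/(H\cap B)$ with the subgroup $BH/H$ of $L/H$, and define
\[
\nu_B(t)=(H\cap B,\,B,\,\fp,\,\nu(\fr)).
\]
When $H=L$, the last entry is the zero ideal.

\begin{thm}\label{thm:norms}
Let $t$ have top $L$, and put $K_g=L\cap gKg^{-1}$. Then $t\in\Supp N_K^GX$ if and only if $g^{-1}\cdot\nu_{K_g}(t)\in\Supp X$ for every $g\in G$.
\end{thm}
\begin{proof}
Put $E=L/H$ and $E_g=K_gH/H$. The double coset formula for coinduction \cite[Lemma 9.1]{Chan} and the normality of $H$ in $L$ give isomorphisms of $E$-sets
\[
\Map_K(G,Y)^H\cong\prod_{g\in L\backslash G/K}\Map_{E_g}\big(E,(gY)^{H\cap K_g}\big).
\]
They are natural in the $K$-set $Y$, and hence in spans. Linearizing, we get
\[
F_tN_K^GX\cong\bigotimes_{g\in L\backslash G/K}\big(F_{\nu_{K_g}(t)}(gX)\big)^{\otimes E/E_g}
\]
for $X\in\cA^K$. Both sides are polynomial on morphism groups, so this is natural for all morphisms of $\cA^K$. The Eilenberg--Zilber shuffle map is symmetric, so the formula also holds in the derived category for bounded nonnegative complexes $X$. Now use the formula for the support of a tensor product and, if $E$ is nontrivial, Lemma \ref{lem:evens}.
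\end{proof}

\begin{remark}
Suppose that $L/B$ is $\cO_m$-admissible, as is the case for $B=K_g$. Then $t$ is admissible if and only if $\nu_B(t)$ is. One direction is closure under intersection. The other says that $H\cap B\to B$ implies $H\to L$, which is Chan's criterion for compatibility \cite[Definition 4.6 and Theorem 4.10]{Chan}. Taking $B\leq H$, we see that a norm from $B$ to $L$ prevents the contraction of any stratum whose section lies between $B$ and $L$.
\end{remark}

\section{Incomplete $G$-Spectra}\label{sec:spectra}

The dependence on $\cO$ in Theorem \ref{thm:classification} comes from the layers $\cM(L)$. Over the sphere spectrum the layers do not depend on $\cO$, and the classification is much simpler.

Let $\Sp^G_\cO$ be the $\infty$-category of spectral Mackey functors \cite{Barwick} on the spans of finite $G$-sets with transfers in $\cO$, equipped with Day convolution. For the complete indexing category this is the category $\Sp^G$ of genuine $G$-spectra. Inclusion of spans induces a symmetric monoidal left adjoint $\iota\colon\Sp^G_\cO\to\Sp^G$, which commutes with restriction and with suspension spectra.

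\begin{thm}\label{thm:spectra}
The functor $\iota$ induces a bijection between the thick tensor ideals of compact objects of $\Sp^G_\cO$ and of $\Sp^G$, and a homeomorphism of their Balmer spectra.
\end{thm}
\begin{proof}
The construction of the layers and the proof of Lemma \ref{lem:layers} apply to $\Sp^G_\cO$ without change, with $\Sigma^\infty$ in place of cellular chains. We compute the endomorphisms of the unit in a layer.

For a finite $L$-set $Y$, the spectrum $(\Sigma^\infty Y_+)(L/L)$ is the group completion of the groupoid of admissible $L$-sets over $Y$. This symmetric monoidal groupoid is free on its transitive objects. So the Barratt--Priddy--Quillen theorem gives the tom Dieck splitting
\[
(\Sigma^\infty Y_+)(L/L)\simeq\bigoplus_{(H):\,H\to L}\Sigma^\infty (Y^H_+)_{hW_LH}.
\]
It is natural in $Y$, and extends by colimits to all pointed $L$-spaces. For $\widetilde E\mathcal{P}_L$ only the term $H=L$ survives, and it is the sphere spectrum. Hence each layer is the category of spectra, $\iota$ induces an equivalence of layers, and $\Phi^L\iota\simeq\Phi^L$.

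By Lemma \ref{lem:layers} and Neeman's theorem, a thick ideal $\mathcal{I}$ of compact objects in either category is determined by the thick subcategories of finite spectra generated by the $\Phi^L\mathcal{I}$. So $\mathcal{I}$ can be recovered from the ideal generated by $\iota\mathcal{I}$. Also $\mathcal{I}$ is radical, since thick subcategories of finite spectra are radical.

If $X$ is a compact genuine $G$-spectrum, then $X\oplus X[1]$ is finite, and so is a desuspension of $\Sigma^\infty Y$ by a representation, for a finite pointed $G$-complex $Y$. Thus every thick ideal of compact objects in $\Sp^G$ is generated by objects in the image of $\iota$. We obtain an isomorphism of the lattices of radical thick ideals, and these lattices determine the spectra.
\end{proof}

\section{Proofs of the Remaining Lemmas}\label{sec:technical}

It remains to construct the objects that separate admissible points and to compute the support of a tensor induced complex.

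\begin{proof}[Proof of Lemma \ref{lem:theta}]
Put $E=L/H$ and choose $m$ with $2m>i+1$. Let $V$ be the sum of $m$ copies of the complex regular representation of $E$, and let $d$ be its real dimension. Give $S^V$ the structure of a finite $E$-CW complex. Each nontrivial subgroup fixes a subspace of real codimension at least $2m$, so all cells of dimension greater than $d-2m$ are free. With $n=d-i$, this includes the cells of dimensions $n$ and $n-1$.

Let $C_*$ be the ordinary reduced cellular chain complex of $S^V$ over $k$. The complex orientation identifies $C_*$ with $k[d]$ in the derived category of $kE$. We have $H^q(E;C_j)=0$ whenever $q>0$ and $j>d-2m$. So the hypercohomology spectral sequence shows that the natural map
\[
H_n(C_*^E)\to H^{-n}(E;C_*)\cong H^i(E;k)
\]
is an isomorphism. Choose an invariant cycle $z\in C_n^E$ representing $\zeta$.

For a finite free $E$-set $Y$, regarded as an $L$-set, define
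\[
\tau\colon k[Y]^E\to\Hom_{\cA^L}(\unit,A_Y)
\]
by sending the sum of the elements of an orbit $\Omega$ to the span $L/L\leftarrow\Omega\subset Y$. This span is allowed because $\Omega\cong L/H$ and $H\to L$. An equivariant map of free $E$-sets carries orbits bijectively onto orbits, so $\tau$ is natural for such maps. The cellular differential of $C(S^V)\in\cK(L)$ is given by integral linear combinations of maps of orbits. Hence $\partial\tau(z)=\tau(\partial z)=0$, and $\tau(z)$ is a chain map
\[
\theta\colon\unit[n]\to C(S^V).
\]
Put $X_\zeta=\cone(\theta)$.

For $t=(H,L,\fp,\fr)$, the map $F_t\theta\colon\kappa[n]\to C_*\otimes_k\kappa\simeq\kappa[d]$ is given by the cycle $z$. It therefore represents the image of $\zeta$ in $H^i(E;\kappa)$, which proves (1). If $H'\not\leq H$, then $(L/H)^{H'}$ is empty. So for a point $t'=(H',L,\fp,\fr)$ the complex $F_{t'}C(S^V)$ is zero in degree $n$, and $F_{t'}\theta=0$. Then $F_{t'}X_\zeta$ has a shift of the unit as a summand, which proves (2).
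\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:evens}]
Write $TX=X^{\otimes E/E'}$. The functor $T$ preserves tensor products and quasi-isomorphisms, and $T(\kappa[1])$ is invertible. Every triangle in the bounded derived category is isomorphic to one coming from a short exact sequence $0\to X'\to X\to X''\to0$. Filter $TX$ by the number of tensor factors that lie in $X'$. The extreme quotients are $TX'$ and $TX''$. The other quotients are direct sums indexed by nonempty proper subsets of $E/E'$, so they are sums of complexes induced from proper subgroups of $E$. Such complexes are not supported at the interior prime $\fr$. Hence $TX'$ is the fiber of $TX\to TX''$ after localizing at $\fr$.

It follows that $\mathcal{Q}=\{X:\fr\notin\supp TX\}$ is a prime thick tensor ideal. By Theorem \ref{thm:known}(1), it corresponds to a homogeneous prime $\nu(\fr)$, which gives the formula for supports. For a class $\zeta\colon\kappa\to\kappa[2j]$, the map $T\zeta$ is the Evens norm of $\zeta$. By the previous paragraph, $\cone(\zeta)\in\mathcal{Q}$ exactly when $T\zeta$ is invertible at $\fr$. So $\zeta\in\nu(\fr)$ if and only if $T\zeta\in\fr$.

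Finally, let $E''<E'$. The module $T\kappa[E'/E'']$ is the permutation module on $\Map_{E'}(E,E'/E'')$, a set without $E$-fixed points. So $\kappa[E'/E'']\in\mathcal{Q}$, and $\nu(\fr)$ is interior.
\end{proof}

\end{document}
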